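\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Mbf}{\mathbf M}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Cscr}{\mathscr C}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\mt}{\widetilde m}
\newcommand{\Pt}{\widetilde P}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ric}{Ric}

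\begin{document}

\title{The seed-to-solution theorem and asymptotic localization\\
for the Einstein constraints: a proof by fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeFloch and Nguyen proved that a small approximate solution of Einstein's constraint equations, called a \emph{seed}, can be corrected to an exact solution with the same behavior at infinity, up to a term $\mt\, r^2\Hess(1/r)$. They used this to solve an \emph{asymptotic localization problem}. We give a short proof of both theorems. The tensor $r^2\Hess(1/r)$ is a fundamental solution of the linearized scalar curvature equation. Following a scheme of Mao and Tao, we invert the linearized constraints by convolution, using this kernel, and apply the contraction principle. The three regimes of decay and the formula for the mass corrector $\mt$ are then read from a single multipole expansion. A kernel supported in a thin cone gives the localization theorem. The argument allows matter, several ends, and arbitrarily slow decay. We also prove the limiting case of a remainder $O(r^{-2})$, which belongs to the original statement but is excluded from the estimates behind it.
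\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{The constraint equations}

\paragraph{The operators.}
An initial data set in general relativity is a $3$-manifold $\Mbf$ with a Riemannian metric $g$ and a symmetric two-tensor $k$, subject to the Gauss--Codazzi equations. In the variable $h=k-(\Tr_g k)g$ these read
\begin{equation}\label{eq:constraints}
\Gcal(g,h)=\big(\Hcal(g,h),\Mcal(g,h)\big):=\Big(R_g+\tfrac12(\Tr_g h)^2-|h|_g^2,\ \Div_g h\Big)=G_*.
\end{equation}
The right-hand side $G_*=(H_*,M_*)$ describes the matter and vanishes in vacuum.

\paragraph{Prescribing the behavior at infinity.}
The system is underdetermined, and much of the asymptotic geometry can be chosen freely. Building on the gluing method of Corvino \cite{Corvino} and Corvino and Schoen \cite{CoS}, Carlotto and Schoen \cite{CaS} produced vacuum data that are Euclidean outside a cone and decay like $r^{-p}$ with $p<1$. LeFloch and Nguyen \cite{LN} then showed that every small approximate solution lies near an exact one. They described the difference at and beyond the harmonic rate $1/r$, and deduced an asymptotic form of localization. Our purpose is to reprove their two main theorems in a simpler way.

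Exact localization with harmonic decay has since been obtained by Aretakis, Czimek, and Rodnianski \cite{ACR}, by Mao and Tao \cite{MT}, and by Le Floch and LeFloch \cite{LL1,LL2,LL3}. For other constructions with prescribed decay, see \cite{BGIMW,FST,SW}.

\subsection{Solutions with a prescribed seed: the first theorem}

In this introduction $(\Mbf,e)$ is a fixed manifold with one Euclidean end. The symbol $O$ refers to the weighted H\"older norms of Section~\ref{sec:setting}, and $Y_{1/2}$ is the space of sources that are $O(r^{-5/2})$.

\begin{maintheorem}[Seed-to-solution theorem]\label{main1}
Let $1/2<p_G\le 1$ and $p_M\ge p_G$. Suppose that
\[
g_1=e+O(r^{-p_G}),\qquad h_1=O(r^{-p_G-1}),\qquad \Gcal(g_1,h_1)=O(r^{-p_M-2}),
\]
with norms at most $\eps$. If $\eps$ is small enough, there is a solution of $\Gcal(g,h)=0$ with the following behavior.
\begin{itemize}
\item {\bf Sub-harmonic case.} If $p_M<1$, then $g=g_1+O(r^{-p_M})$ and $h=h_1+O(r^{-p_M-1})$.
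\item {\bf Harmonic case.} If $p_M=1$ and $\Gcal(g_1,h_1)$ is integrable, then
\[
g=g_1+\mt\, r^2\Hess_e(1/r)+o(r^{-1}),\qquad h=h_1+O(r^{-2}).
\]
\item {\bf Super-harmonic case.} If $p_M>1$ and $p=\min(p_G+1,p_M,2)$, then
\[
g=g_1+\mt\, r^2\Hess_e(1/r)+O(r^{-p}),\qquad h=h_1+O(r^{-2}).
\]
\end{itemize}
In the last two cases the constant $\mt$ satisfies
\begin{equation}\label{eq:mass-intro}
\Big|\mt+\frac1{16\pi}\int_\Mbf\Hcal(g_1,h_1)\,dV_{g_1}\Big|\lesssim\eps\,\|\Gcal(g_1,h_1)\|_{Y_{1/2}}.
\end{equation}
\end{maintheorem}

This is Main Theorem 1 of \cite{LN}. The error in \eqref{eq:mass-intro} is abbreviated there as $\mathcal O(\Gcal^2)$ and is made precise in \cite[Theorem 2.11]{LN}. As here, it is the size of the seed times a norm of the constraint error at the rate $r^{-5/2}$. The value $p=2$ is included in the statement of \cite{LN}, although the detailed theorems of that paper assume $p<2$. We give a separate argument for it.

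\subsection{Asymptotic localization: the second theorem}

Fix a unit vector $\nu\in\RR^3$ and write $\Cscr_\vartheta=\{|x|\ge1,\ x\cdot\nu\ge|x|\cos\vartheta\}$. Let $g_{\rm Sch}=(1+m/2r)^4e$ be the Schwarzschild metric of mass $m$.

\begin{maintheorem}[Asymptotic localization]\label{main2}
Let $m>0$ and $0<\vartheta_1<\vartheta_2<\pi$. There is a vacuum solution $(g,0)$ on $\RR^3$ such that $g=e+O(r^{-1})$ and, for every $q\in(1,2)$,
\[
g=g_{\rm Sch}+O(r^{-q})\ \text{ in }\Cscr_{\vartheta_1},\qquad g=e+O(r^{-q})\ \text{ outside }\Cscr_{\vartheta_2}.
\]
\end{maintheorem}

\subsection{The method}

\paragraph{One expansion and one contraction.}
For the correction $v=(g-g_1,h-h_1)$, the constraints take the form $Dv=F-\Ncal(v)$. Here $D$ is their linearization at $(e,0)$, $F$ is the constraint error of the seed, and $\Ncal(v)$ is small and decays faster than $Dv$. On $\RR^3$ we choose a homogeneous fundamental solution $K$ of $D$ and solve $v=K*(F-\Ncal(v))$. All the asymptotic statements come from the expansion
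\[
K*F(x)\approx K(x)\int_{|y|<|x|}F\,dy-\del_iK(x)\int_{|y|<|x|}y^iF\,dy .
\]
The harmonic term of the solution is thus a multiple of the kernel, and we are free to choose the kernel. One choice gives Main Theorem~\ref{main1}, and another gives Main Theorem~\ref{main2}.

\paragraph{Relation with earlier work.}
The proof in \cite{LN} is variational. It uses weighted Poincar\'e and Korn inequalities, Douglis--Nirenberg estimates for a fourth-order system in the dual variables, and several rounds of improvement of coupled decay rates. Localization requires in addition a family of seeds and an equation for its parameter. The extension in \cite{LL1,LL2} is also variational. None of these steps is needed here. On $\RR^3$ and for $p<2$, we use only the H\"older estimate for singular integrals and the contraction principle.

The closest method is that of Mao and Tao \cite{MT}. They combined convolution by a homogeneous kernel with Picard iteration to obtain solutions supported in cones, and read the $1/r$ decay from the integral equation; see also \cite{IMOT,MOT,SW}. The scheme is theirs. What we add is the use of the Hessian term of \cite{LN} as the kernel, the resulting derivation of the expansions and correctors, and the treatment of curved backgrounds and of $p=2$. Other borrowed ideas are credited where they are used.

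\paragraph{Scope.}
Theorem~\ref{thm:map} below allows matter, several ends, and any positive rate of decay. Appendix~\ref{app:B} adds the independent exponents and Lebesgue norms of \cite[Section 2]{LN}. Two features of that section, which are not part of the main theorems, are not reproduced. Our correction is not written in terms of the adjoint operator, since it comes from a different right inverse. Also, our bounds \eqref{eq:correctors} and \eqref{eq:super} are not term by term those of \cite[Theorems 2.11 and 2.12]{LN}.

\paragraph{Outline of this paper.}
Section~\ref{sec:2} contains the definitions and general statements. Section~\ref{sec:3} treats the linear problem and Section~\ref{sec:4} the nonlinear one. Localization is proved in Section~\ref{sec:5}. Appendix~\ref{app:A} transfers the linear result from $\RR^3$ to a curved background.

\section{The seed-to-solution map: setting and statements}\label{sec:2}

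\subsection{The functional setting}\label{sec:setting}

\paragraph{Background.}
We fix a smooth, connected, complete Riemannian $3$-manifold $(\Mbf,e)$. Outside a compact set it consists of ends $N_1,\dots,N_n$, each identified isometrically with $\{|x|>R_0\}\subset\RR^3$. We do not assume that $e$ is nearly flat elsewhere. If $e$ is flat, then $(\Mbf,e)$ is Euclidean space, by the equality case of the Bishop--Gromov inequality, and we use Cartesian coordinates.

Let $r\ge1$ be a smooth function equal to $|x|$ near infinity. Let $\zeta_a$ be a cut-off function supported in $N_a$ and equal to $1$ near infinity. Let $\chi_a$ be any smooth function equal to $1$ near infinity in $N_a$ and to $0$ near infinity in the other ends, with $\chi_1\equiv1$ if $n=1$. Operators and integrals refer to $e$ unless otherwise indicated.

\paragraph{Weighted spaces.}
Fix $\alpha\in(0,1)$ and let $A=\{1<|x|<2\}$. The norm of a tensor $u$ in $C^{l,\alpha}_\theta$ is its $C^{l,\alpha}$ norm on a large compact set, plus $\sup_{R\ge R_0}R^\theta\|u(R\,\cdot)\|_{C^{l,\alpha}(A)}$ on each end. Weights add under products, and each derivative raises the weight by one. Corrections and sources are measured in
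\[
X_s=C^{2,\alpha}_{s}\times C^{2,\alpha}_{s+1},\qquad Y_s=C^{0,\alpha}_{s+2}\times C^{1,\alpha}_{s+2}.
\]
Note that $Y_s\subset L^1$ when $s>1$. Constants implied by $\lesssim$ depend only on the background, the exponents, and the kernels chosen below.

\begin{definition}
A {\bf seed data set} consists of a metric $g_1$, a symmetric two-tensor $h_1$, and matter fields $G_*$. Its {\bf deviation} and its {\bf error} are
\[
w_1=(g_1-e,h_1),\qquad F=(f,V)=G_*-\Gcal(g_1,h_1).
\]
\end{definition}

\subsection{Fundamental solutions}

The linearization of $\Gcal$ at $(e,0)$ is the diagonal operator
\[
D(\gamma,\eta)=(L\gamma,\Div\eta),\qquad L\gamma=\Div\Div\big(\gamma-(\Tr\gamma)e\big)-\langle\Ric,\gamma\rangle .
\]
On $\RR^3$ we have $L(ue)=-2\Delta u$ for every function $u$, and $L(\Lcal_We)=0$ for every vector field $W$, where $\Lcal$ is the Lie derivative. We write $\omega=x/|x|$ and denote the Dirac mass by $\delta_0$.

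\begin{definition}
A {\bf mass profile} is a symmetric two-tensor $\Gamma$, smooth on $\RR^3\setminus\{0\}$ and homogeneous of degree $-1$, such that $L\Gamma=16\pi\delta_0$.
\end{definition}

We use two mass profiles and one kernel for the momentum equation.
\begin{itemize}
\item {\bf The Hessian profile.} Since $L(\Hess|x|)=0$ and $\Delta|x|^{-1}=-4\pi\delta_0$, the tensor
\begin{equation}\label{eq:hessian}
|x|^2\Hess\frac1{|x|}=\frac{3\,\omega\otimes\omega-e}{|x|}=\frac{2e}{|x|}-3\Hess|x|
\end{equation}
is a mass profile.

\item {\bf Conic profiles} (the trace reversal of a kernel in \cite{MOT}). For $\phi\in C^\infty(S^2)$, put $\Gamma_\phi=\phi(\omega)(2\,\omega\otimes\omega-e)/|x|$. Then $\Gamma_\phi-(\Tr\Gamma_\phi)e=2\phi\,\omega\otimes\omega/|x|$ has divergence $2\phi\,\omega/|x|^2$. Hence
\begin{equation}\label{eq:conic}
L\Gamma_\phi=2\Big(\int_{S^2}\phi\Big)\delta_0,
\end{equation}
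and $\Gamma_\phi$ is a mass profile when $\int_{S^2}\phi=8\pi$.

\item {\bf The momentum kernel} (as in \cite{LN}). For $P\in\RR^3$, put $W=4P/|x|-\nabla(P\cdot\omega)$ and $\Pi_P=-\frac12\Lcal_We$. This tensor is homogeneous of degree $-2$. From $\Div W=2P\cdot\nabla|x|^{-1}$ and $\Delta W=-16\pi P\delta_0-2\nabla(P\cdot\nabla|x|^{-1})$ we get
\[
\Div\Pi_P=-\tfrac12(\Delta W+\nabla\Div W)=8\pi P\delta_0 .
\]
\end{itemize}
Fix a mass profile $\Gamma$, and let $K$ be the kernel that acts on a pair $(c,P)\in\RR\times\RR^3$ by $K(c,P)=(c\,\Gamma/16\pi,\ \Pi_P/8\pi)$. Then $K$ is a fundamental solution of $D$ on $\RR^3$. For an integrable source $F=(f,V)$ on $\Mbf$, we define its charges and its monopole term by
\[
m_a(F)=\frac1{16\pi}\int_\Mbf\chi_af,\qquad P_a(F)=\frac1{8\pi}\int_\Mbf\chi_aV,\qquad
\Theta F=\sum_a\zeta_a\big(m_a(F)\Gamma,\ \Pi_{P_a(F)}\big).
\]
The components of $V$ in $P_a$ are taken against fixed smooth extensions to $\Mbf$ of the coordinate fields of $N_a$ (the Cartesian fields if $e$ is flat).

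\subsection{Existence and asymptotic properties}

\begin{theorem}[The seed-to-solution map]\label{thm:map}
For each $\kappa\in(0,1)$ there is $\eps_0>0$ with the following property. Every seed data set with
\[
\eps:=\|w_1\|_{X_\kappa}+\|F\|_{Y_\kappa}<\eps_0
\]
generates a solution $(g,h)=(g_1,h_1)+v$ of \eqref{eq:constraints}. The correction $v=(\gamma,\eta)\in X_\kappa$ is a Lipschitz function of $(w_1,F)\in X_\kappa\times Y_\kappa$ and satisfies the following estimates.
\begin{itemize}
\item[\rm(a)] {\bf Sub-harmonic decay.} If $F\in Y_s$ with $\kappa\le s<1$, then
\begin{equation}\label{eq:sub}
\|\gamma\|_{C^{2,\alpha}_s}\lesssim\|f\|_{C^{0,\alpha}_{s+2}}+\eps\|V\|_{C^{1,\alpha}_{s+2}},\qquad
\|\eta\|_{C^{2,\alpha}_{s+1}}\lesssim\eps\|f\|_{C^{0,\alpha}_{s+2}}+\|V\|_{C^{1,\alpha}_{s+2}}.
\end{equation}

\item[\rm(b)] {\bf Harmonic decay.} If $F\in Y_1\cap L^1$, then $\|v\|_{X_1}\lesssim\|F\|_{Y_1}+\|F\|_{L^1}$. There are {\bf correctors} $\mt_a\in\RR$ and $\Pt_a\in\RR^3$ such that
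\[
\widetilde v=(\widetilde\gamma,\widetilde\eta):=v-\sum_a\zeta_a\big(\mt_a\Gamma,\ \Pi_{\Pt_a}\big)
\]
satisfies $\nabla^j\widetilde\gamma=o(r^{-1-j})$ and $\nabla^j\widetilde\eta=o(r^{-2-j})$ for $j\le2$. For all $s,t\in[\kappa,1)$ with $s+t>1$,
\begin{equation}\label{eq:correctors}
|\mt_a-m_a(F)|+|\Pt_a-P_a(F)|\lesssim\big(\|w_1\|_{X_t}+\|F\|_{Y_t}\big)\|F\|_{Y_s}.
\end{equation}

\item[\rm(c)] {\bf Super-harmonic decay.} If $F\in Y_s$ and $w_1\in X_{s-1}$ with $1<s<2$, then
\begin{equation}\label{eq:super}
\|\widetilde v\|_{X_s}\lesssim\big(1+\|w_1\|_{X_{s-1}}+\|F\|_{Y_s}\big)\|F\|_{Y_s}.
\end{equation}
\end{itemize}
\end{theorem}

The same solution serves in all three regimes. By the divergence theorem, the ADM integrals of $\gamma$ and $\eta$ on $N_a$ converge to $\mt_a$ and $\Pt_a$ in cases (b) and (c).

\begin{proposition}[The limiting exponent]\label{prop:limit}
In Theorem~\ref{thm:map}, assume also that $w_1\in X_1$ and $F\in Y_2$, and fix $s,t$ as in \eqref{eq:correctors}. Then there are a solution $(g,h)$ of \eqref{eq:constraints}, possibly different from the previous one, and constants $\mt_a$ obeying the bound \eqref{eq:correctors}, such that
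\[
g-g_1-\sum_a\zeta_a\mt_a\Gamma\in C^{2,\alpha}_2,\qquad h-h_1\in C^{2,\alpha}_2 .
\]
\end{proposition}

\begin{proof}[Deduction of Main Theorem~\ref{main1}]
Take $G_*=0$, $\kappa=1/2$, and the profile \eqref{eq:hessian}. If $p_M<1$, apply (a) with $s=p_M$. If $p_M=1$, apply (b). If $p_M>1$ and $p<2$, apply (c) with $s=p$, which is allowed because $p\le p_M$ and $p-1\le p_G$. If $p=2$, then $p_G=1$ and $p_M\ge2$, so Proposition~\ref{prop:limit} applies.

For \eqref{eq:mass-intro}, use \eqref{eq:correctors} with $s=1/2$ and some $t\in(1/2,p_G)$. Replacing $dV_e$ by $dV_{g_1}$ costs at most a multiple of $\eps\|F\|_{Y_{1/2}}\int r^{-p_G-5/2}$, and this integral is finite.
\end{proof}

\section{The linearized constraints}\label{sec:3}

\subsection{A multipole expansion}

Let $k$ be a smooth function on $\RR^3\setminus\{0\}$, homogeneous of degree $-d$ with $d\in\{1,2\}$. We use the classical H\"older estimate for singular integrals: for each ball $B$ and all $f\in C^{d-1,\alpha}(\RR^3)$ supported in $B$,
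\begin{equation}\label{eq:schauder}
\|k*f\|_{C^{2,\alpha}(B)}\le C(k,B,\alpha)\,\|f\|_{C^{d-1,\alpha}} .
\end{equation}
(After $k$ is cut off at infinity, the convolution is a pseudodifferential operator of order $d-3$; see \cite[Chapter VI, Section 5.3]{Stein}.)

\begin{lemma}\label{lem:multipole}
Let $0<s\le2$ and let $f\in C^{d-1,\alpha}_{s+2}(\RR^3)$ have norm at most $1$. Then $k*f$ is bounded in $C^{2,\alpha}$ on each fixed ball. For $R\ge1$ and $R<|x|<2R$,
\begin{equation}\label{eq:multipole}
k*f(x)=k(x)\int_{|y|<R}f\,dy-\del_ik(x)\int_{|y|<R}y^if\,dy+E_R(x),\qquad
\|E_R(R\,\cdot)\|_{C^{2,\alpha}(A)}\lesssim R^{1-d-s}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be a cut-off function supported in $\{1/4<|y|<8\}$ and equal to $1$ on $\{1/2\le|y|\le4\}$. Write $f=f_{\rm in}+\xi(\cdot/R)f+f_{\rm out}$, with $f_{\rm in}$ supported in $|y|\le R/2$ and $f_{\rm out}$ supported in $|y|\ge4R$.

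By scaling and \eqref{eq:schauder}, the middle piece contributes $O(R^{3-d}R^{-s-2})$ to the norm in \eqref{eq:multipole}. For the other two pieces we differentiate $j\le3$ times under the integral. First,
\[
|\del^j(k*f_{\rm out})(x)|\lesssim\int_{|y|\ge4R}|y|^{-d-j-s-2}\,dy\lesssim R^{1-d-s-j}.
\]
Second, for $|y|\le R/2$ Taylor's formula gives
\[
\big|\del_x^j\big(k(x-y)-k(x)+y^i\del_ik(x)\big)\big|\lesssim R^{-d-j-2}|y|^2,
\]
while $\int|y|^2|f_{\rm in}|\lesssim R^{3-s}$. This proves \eqref{eq:multipole} with the moments of $f_{\rm in}$ on the right. These differ from the stated moments by $O(R^{1-s})$ and $O(R^{2-s})$, and the differences can be put into $E_R$. The bound on a fixed ball follows in the same way, from a splitting into two pieces.
\end{proof}

\subsection{A right inverse}

\begin{proposition}\label{prop:inverse}
There is a linear operator $S$, defined on $\bigcup_{s>0}Y_s$ and acting on the two components separately, such that $DS=I$ and the following hold.
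\begin{itemize}
\item[\rm(i)] If $0<s<1$, then $\|SF\|_{X_s}\lesssim\|F\|_{Y_s}$.
\item[\rm(ii)] If $F\in Y_1\cap L^1$, then $\|SF\|_{X_1}\lesssim\|F\|_{Y_1}+\|F\|_{L^1}$. The components of $SF-\Theta F$ are $o(r^{-1})$ and $o(r^{-2})$, with the corresponding decay of two derivatives.
\item[\rm(iii)] If $1<s<2$, then $\|SF-\Theta F\|_{X_s}\lesssim\|F\|_{Y_s}$.
\item[\rm(iv)] If $F\in Y_2$ and $\big|\int_{R_0<|x|<R}x^iF\,dx\big|\le B$ on every end, for all $i$ and $R$, then $\|SF-\Theta F\|_{X_2}\lesssim\|F\|_{Y_2}+B$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof on $\RR^3$]
(Curved backgrounds are treated in Appendix~\ref{app:A}.) Put $SF=K*F$. Then $DSF=F$ by Fubini's theorem. We apply Lemma~\ref{lem:multipole} to each entry of $K$, with $d=1$ for the metric and $d=2$ for the momentum, and normalize $\|F\|_{Y_s}=1$.

For $s<2$ the second integral in \eqref{eq:multipole} is $O(R^{2-s})$, so the second term obeys the same bound as $E_R$. In case (iv) that integral is $O(1+B)$ by assumption. The first integral is $O(R^{1-s})$ if $s<1$, is at most $\|F\|_{L^1}$ in case (ii), and equals $\int F+O(R^{1-s})$ if $s>1$. This gives all the norm estimates.

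It remains to prove the $o$-statement. We have $R^d(k*f)(R\,\cdot)=k*f_R$, where $f_R=R^3f(R\,\cdot)$. The kernel $k$ is the sum of an integrable function and a bounded, uniformly continuous one. Since $f\in L^1$, the usual property of approximate identities gives $k*f_R\to(\int f)\,k$ in $L^1(A)$ as $R\to\infty$. The family is bounded in $C^{2,\alpha}(A)$, so it converges in $C^2(\overline A)$ by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Existence and asymptotic properties of the map}\label{sec:4}

\subsection{The quadratic terms}

For $w=(u,h)$, set $\Qcal(w)=\Gcal(e+u,h)-\Gcal(e,0)-Dw$.

\begin{lemma}\label{lem:quadratic}
If $w$ and $w'$ are small enough in $X_0$, then for all $s,t\ge0$
\[
\|\Qcal(w)-\Qcal(w')\|_{Y_{s+t}}\lesssim\big(\|w\|_{X_t}+\|w'\|_{X_t}\big)\|w-w'\|_{X_s}.
\]
\end{lemma}

\begin{proof}
Express the curvature and divergence of $e+u$ through the connection $\nabla$ of $e$. The two components of $\Qcal$ have the form
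\begin{equation}\label{eq:schematic}
\Qcal_H=u*\nabla^2u+\nabla u*\nabla u+\mathrm{Rm}_e*u*u+h*h,\qquad
\Qcal_M=u*\nabla h+\nabla u*h,
\end{equation}
where the contractions have coefficients that are polynomials in $(e+u)^{-1}$. These coefficients are bounded in $C^{2,\alpha}_0$, and their differences are bounded in $C^{2,\alpha}_s$ by a multiple of $\|w-w'\|_{X_s}$. Each term contains exactly two derivatives, if $h$ counts as one and the compactly supported curvature $\mathrm{Rm}_e$ as two. Expand the difference one factor at a time. Measure the factor that carries the difference in $X_s$, one other factor $u$ or $h$ in $X_t$, and any remaining factor in $X_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:map}}

\paragraph{Step 1. Existence.}
Put $\Ncal(v)=\Qcal(w_1+v)-\Qcal(w_1)$. The constraints for $(g_1,h_1)+v$ read $Dv=F-\Ncal(v)$, so it suffices to solve
\begin{equation}\label{eq:fixed}
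v=S\big(F-\Ncal(v)\big).
\end{equation}
Let $C$ be the norm of $S:Y_\kappa\to X_\kappa$, and consider the closed ball of radius $2C\eps_0$ in $X_\kappa$. By Lemma~\ref{lem:quadratic}, the right-hand side of \eqref{eq:fixed} has Lipschitz constant at most $1/2$ on this ball if $\eps_0$ is small. At $v=0$ its norm is at most $C\|F\|_{Y_\kappa}$. Hence it has a unique fixed point in the ball, and $\|v\|_{X_\kappa}\le2C\|F\|_{Y_\kappa}$. The right-hand side is Lipschitz in $(w_1,F)$ by the same lemma, and therefore so is $v$. The lemma also gives
\begin{equation}\label{eq:gain}
\|\Ncal(v)\|_{Y_{s+t}}\lesssim\big(\|w_1\|_{X_t}+\|v\|_{X_t}\big)\|v\|_{X_s},
\qquad\text{and in particular}\qquad
\|\Ncal(v)\|_{Y_{s+\kappa}}\lesssim\eps\|v\|_{X_s}.
\end{equation}

\paragraph{Step 2. Sub-harmonic decay.}
The bound $\|v\|_{X_s}\lesssim\|F\|_{Y_s}$ holds for $s=\kappa$. If it holds for some $s$, then by \eqref{eq:fixed}, \eqref{eq:gain}, and (i) it holds for every exponent in $[s,s+\kappa]$ that is less than $1$. So it holds for all $s\in[\kappa,1)$. It follows that $\|\Ncal(v)\|_{Y_s}\lesssim\eps\|F\|_{Y_s}$, and the two components of \eqref{eq:fixed} give \eqref{eq:sub}.

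\paragraph{Step 3. Harmonic decay.}
Choose $s\in[\kappa,1)$ with $s+\kappa>1$. By Step 2 and \eqref{eq:gain}, $\Ncal(v)$ lies in $Y_{s+\kappa}\subset Y_1\cap L^1$, with norm $\lesssim\|F\|_{Y_1}$. Applying (ii) to \eqref{eq:fixed} gives the bound on $v$ and its expansion, with
\[
\mt_a=m_a\big(F-\Ncal(v)\big),\qquad \Pt_a=P_a\big(F-\Ncal(v)\big).
\]
The left-hand side of \eqref{eq:correctors} is $\lesssim\|\Ncal(v)\|_{L^1}\lesssim\|\Ncal(v)\|_{Y_{s+t}}$ for any $s,t$ as in the statement. We conclude by \eqref{eq:gain} and Step 2.

\paragraph{Step 4. Super-harmonic decay.}
By Step 3, $\|v\|_{X_1}\lesssim\|F\|_{Y_s}$. Then \eqref{eq:gain}, with the exponents $1$ and $s-1$, gives
\[
\|\Ncal(v)\|_{Y_s}\lesssim\big(\|w_1\|_{X_{s-1}}+\|F\|_{Y_s}\big)\|F\|_{Y_s}.
\]
Since $\widetilde v=(S-\Theta)(F-\Ncal(v))$, the bound \eqref{eq:super} follows from (iii). \qed

\subsection{The limiting exponent: proof of Proposition~\ref{prop:limit}}

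For a source of size $r^{-4}$, the first moment in \eqref{eq:multipole} may grow like $\log R$. We cancel it on each dyadic annulus by adding to $h_1$ a divergence-free tensor of size $r^{-2}$, which acts through the quadratic term
\[
\Lambda_g(h)=|h|_g^2-\tfrac12(\Tr_gh)^2 .
\]
Huang, Schoen, and Wang \cite{HSW} used quadratic terms in a similar way, on a single annulus, to move the center of mass. We write the proof for one end. With several ends, the same tensors are inserted in each and the index $j$ below becomes $(a,j)$. We may assume $F\ne0$, since otherwise the seed is a solution.

\paragraph{Step 1. Tensors with a given first moment.}
Let $\varphi\ne0$ be smooth, radial, and supported in $\{|x|<1/2\}$. Let $\sigma_0$ be the Airy stress tensor of $\varphi$, whose nonzero entries are
\[
(\sigma_0)_{11}=\del_2^2\varphi,\qquad(\sigma_0)_{22}=\del_1^2\varphi,\qquad(\sigma_0)_{12}=(\sigma_0)_{21}=-\del_1\del_2\varphi .
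\]
It is divergence-free. The function $\Lambda_e(\sigma_0)=\frac12(\del_1^2\varphi-\del_2^2\varphi)^2+2(\del_1\del_2\varphi)^2$ is even, nonnegative, and not identically zero. Normalize $\varphi$ so that its integral is $1/6$. For $b\in\RR^3$, and with $(\mathbf e_i)$ the standard basis, put
\[
\sigma[b]=\sum_{i=1}^3\sum_\pm(1\pm b_i)\,\sigma_0\big(\,\cdot\mp\tfrac32\mathbf e_i\big).
\]
The six terms have disjoint supports in $A$. Since $(1+b_i)^2-(1-b_i)^2=4b_i$, we find $\int x\,\Lambda_e(\sigma[b])\,dx=b$.

Given $\tau\ge1$, a large integer $J$, and a sequence $\mathbf b=(b_j)_{j\ge J}$ with $|b_j|\le1$, define
\[
\sigma(x)=\tau\sum_{j\ge J}4^{-j}\,\sigma[b_j](2^{-j}x).
\]
Then $\Div\sigma=0$ and $\|\sigma\|_{C^{2,\alpha}_2}\lesssim\tau$. On the annulus $A_j=2^jA$,
\begin{equation}\label{eq:moment}
\int_{A_j}x\,\Lambda_e(\sigma)\,dx=\tau^2b_j .
\end{equation}

\paragraph{Step 2. The modified seed.}
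The seed $(g_1,h_1+\sigma)$ has deviation $w_1^\sigma=w_1+(0,\sigma)$ and error $F^\sigma=F-\Qcal(w_1^\sigma)+\Qcal(w_1)$. Fix $\tau$ and let $J\to\infty$. Then $w_1^\sigma\to w_1$ in $X_\theta$ for every $\theta<1$, uniformly in $\mathbf b$. By Lemma~\ref{lem:quadratic}, $F^\sigma\to F$ in $Y_\theta$ for every $\theta<2$.

For $J$ large, depending on $\tau$, Theorem~\ref{thm:map} therefore applies to the modified seed. It yields a correction $v=(\gamma,\eta)$ with $\|v\|_{X_1}\lesssim\|F\|_{Y_{3/2}}+1$. The Hamiltonian constraint reads
\[
L\gamma=f+\Qcal_H(w_1)-\Qcal_H(w_1^\sigma+v)=:\Lambda_e(\sigma)+f',
\]
and $L\gamma\in C^{0,\alpha}_4$ by Lemma~\ref{lem:quadratic}. The tensor $\sigma$ enters $f'$ only through
\[
\Lambda_g(h_1+\eta+\sigma)-\Lambda_e(\sigma)=O(\tau r^{-4}+\tau^2r^{-5}),\qquad g=g_1+\gamma .
\]
Taking also $2^J\ge\tau$, we obtain $|f'|\le C_1\tau r^{-4}$ for $r\ge2^J$. The constant $C_1$ depends on the original seed, but not on $\tau$, $J$, or $\mathbf b$.

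\paragraph{Step 3. Choice of the sequence.}
Set $\Phi(\mathbf b)_j=-\tau^{-2}\int_{A_j}x\,f'\,dx$. Then $|\Phi(\mathbf b)_j|\le4\pi C_1/\tau$, and we fix $\tau\ge4\pi C_1$. The map $\Phi$ now sends the product of the closed unit balls into itself. This set is convex and compact in the product topology.

The map $\mathbf b\mapsto w_1^\sigma\in X_\kappa$ is continuous, because the $j$-th term of $\sigma$ has norm $O(\tau2^{-j(1-\kappa)})$. Hence $F^\sigma\in Y_\kappa$, $v\in X_\kappa$, and each $\Phi(\mathbf b)_j$ depend continuously on $\mathbf b$. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point.

For this sequence, \eqref{eq:moment} gives $\int_{A_j}x\,L\gamma\,dx=0$ for all $j\ge J$. As $L\gamma=O(r^{-4})$, the source $(L\gamma,0)$ satisfies the hypothesis of Proposition~\ref{prop:inverse}(iv). By \eqref{eq:fixed} we have $(\gamma,0)=S(L\gamma,0)$, so $\gamma-\zeta_1\mt_1\Gamma\in C^{2,\alpha}_2$. Moreover $h-h_1=\sigma+\eta\in C^{2,\alpha}_2$.

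Finally, \eqref{eq:correctors} holds for the modified seed. Its right-hand side and $m_1(F^\sigma)$ converge to those of the original seed as $J\to\infty$, and the limiting right-hand side is positive. For $J$ large, the bound therefore holds for the original seed with twice the constant. \qed

\section{Asymptotic localization}\label{sec:5}

\paragraph{General seeds.}
In Theorem~\ref{thm:map}(c), take $\Gamma=\Gamma_\phi$ with $\phi$ supported in any given open subset of $S^2$. Then $g-g_1=O(r^{-s})$ in all other directions. This is the localization property of \cite[Theorem 6.1]{LN}, and no parameter has to be adjusted.

\paragraph{Proof of Main Theorem~\ref{main2}.}
Replacing $g_{ij}(x)$ by $g_{ij}(x/\lambda)$ preserves the vacuum constraints with $h=0$ and multiplies $m$ by $\lambda$. We may therefore assume that $m$ is small.

Choose $\psi\in C^\infty(S^2)$ equal to $1$ near the directions of $\Cscr_{\vartheta_1}$, and equal to $0$ near the closure of the directions outside $\Cscr_{\vartheta_2}$. Define\footnote{This tensor is the leading term of the seed used in \cite[Section 2.1]{LL3}.}
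\[
\gamma_1=\Gamma_{2\psi}+2\,\Lcal_{\psi\omega}\,e,\qquad g_1=e+m\,\zeta_1\gamma_1,\qquad h_1=0 .
\]
The tensor $\gamma_1$ is homogeneous of degree $-1$ and vanishes outside $\Cscr_{\vartheta_2}$ for $|x|\ge1$. Since $\Lcal_\omega e=2(e-\omega\otimes\omega)/|x|$, it equals $2e/|x|$ in $\Cscr_{\vartheta_1}$. Thus $g_1=g_{\rm Sch}+O(r^{-2})$ there.

By \eqref{eq:conic}, $L\gamma_1=0$ away from the origin, so $Dw_1$ has compact support. With $G_*=0$ we have $F=-Dw_1-\Qcal(w_1)$, and Lemma~\ref{lem:quadratic} gives $\|w_1\|_{X_1}+\|F\|_{Y_2}\lesssim m$.

Apply Theorem~\ref{thm:map} with a mass profile $\Gamma_\phi$ supported strictly between the two cones. The iteration for \eqref{eq:fixed} preserves the condition $\eta=0$, so $h=0$. By (c), $g=g_1+\mt_1\Gamma_\phi+O(r^{-q})$ for every $q\in(1,2)$. Since $\Gamma_\phi$ is $O(r^{-1})$ and vanishes in both prescribed regions, the theorem follows. \qed

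\appendix

\section{The right inverse on a curved background}\label{app:A}

We prove Proposition~\ref{prop:inverse} when $e$ is not flat. We use a parametrix and remove its cokernel by compactly supported tensors, as in \cite{CoS}. For a general theory on curved backgrounds, which we do not use, see \cite{IMOT}. Choose cut-off functions $\beta_a$, equal to $1$ near infinity in $N_a$, with $\zeta_a=1$ on their supports. Put $\beta_0=1-\sum_a\beta_a$.

\paragraph{Step 1. A parametrix on $Y_{3/2}$.}
Take a compact smooth domain $\Omega$ and a cut-off function $\zeta_0$, supported in its interior and equal to $1$ on the support of $\beta_0$. Solve the Dirichlet problems $-2\Delta\varphi=\beta_0f$ and $\Delta W=\beta_0V$ in $\Omega$ with zero boundary values, where $\Delta$ is the connection Laplacian. Schauder's estimates bound $\varphi$ in $C^{2,\alpha}$ and $W$ in $C^{3,\alpha}$. Define
\[
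\Pcal F=\zeta_0\big(\varphi\,e,\ \Lcal_We-(\Div W)e\big)+\sum_a\zeta_a\Big(K*(\beta_aF)-K\int\beta_aF\Big).
\]
By the Euclidean case, $\Pcal:Y_{3/2}\to X_{3/2}$ is bounded. On sources supported in a fixed compact set, it is bounded into $X_2$. We have
\[
L(\varphi e)=-2\Delta\varphi-R_e\varphi,\qquad\Div\big(\Lcal_We-(\Div W)e\big)=\Delta W+\Ric(W).
\]
Hence $D\Pcal=I-E$, where $EF$ consists of curvature terms and of terms in which a derivative falls on a cut-off function. These terms are supported in a fixed compact set and bounded in $C^{1,\alpha}\times C^{2,\alpha}$. So $E$ is compact on $Y_{3/2}$, and the range of $I-E$ is closed and of finite codimension.

\paragraph{Step 2. There is no cokernel.}
We claim that $Y_{3/2}=\mathrm{Ran}(I-E)+D(C^\infty_c)$. This sum is closed by Step 1, so it suffices to show that a bounded functional $\ell$ vanishing on it is zero. On test fields, $\ell$ is a distribution $(u,Z)$ with
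\begin{equation}\label{eq:kid}
\Hess u-(\Delta u)e-u\Ric=0,\qquad\Lcal_Ze=0 .
\end{equation}
These equations imply $2\Delta u+R_eu=0$ and $\Delta Z+\Ric(Z)=0$, so $u$ and $Z$ are smooth. They also imply $\Hess u=u(\Ric-\frac12R_e\,e)$, and that $Z$ is a Jacobi field along each geodesic. Thus each of $u$ and $Z$ solves a linear ODE along geodesics, and vanishes identically if it vanishes on an open set.

On each end, $u$ and $Z$ are affine. For a test field $\xi$ supported in $A$, the fields $R^{-7/2}\xi(\cdot/R)$ are bounded in $Y_{3/2}$. A nonzero linear part would make $\ell$ grow like $R^{1/2}$ on some such family. Hence $u$ and $Z$ are constant on each end.
\begin{itemize}
\item Suppose $u\not\equiv0$. As in \cite{FM}, the divergence of the first equation in \eqref{eq:kid} gives $u\,dR_e=0$. The set $\{u\ne0\}$ is dense, so $R_e$ is constant and therefore zero. Then $u$ is harmonic and attains its maximum, so it is a nonzero constant. Now \eqref{eq:kid} gives $\Ric=0$, and $e$ is flat because the dimension is three.
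\item Suppose $Z\not\equiv0$. Then $Z$ is a nonzero translation on $N_1$. Its flow is complete and consists of isometries, which carry some point to infinity in $N_1$. They therefore carry every point into $N_1$, where the curvature vanishes. Again $e$ is flat.
\end{itemize}
Both cases are excluded, so $\ell$ vanishes on test fields. By mollification it vanishes on the range of $E$, whose elements have compact support and one additional derivative. Thus $\ell=\ell\circ(I-E)+\ell\circ E=0$.

\paragraph{Step 3. Compactly supported sources.}
By Step 2, the map $(F',z)\mapsto(I-E)F'+Dz$ is onto $Y_{3/2}$ when $z$ ranges over a suitable finite-dimensional subspace of $C_c^\infty$. Its kernel has finite dimension, so it has a bounded linear right inverse $F\mapsto(F',z)$. Then $S_1F=\Pcal F'+z$ satisfies $DS_1=I$.

If $F$ is supported in a fixed compact set, so is $F'=F+EF'-Dz$. Hence $S_1$ is bounded from such sources into $X_2$. Since $D$ is diagonal, we may replace $S_1$ by its diagonal part.

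\paragraph{Step 4. General sources.}
Fix $\rho\in C_c^\infty(\RR^3)$ with integral $1$, and put
\[
F_a=\beta_aF+\rho\int_\Mbf(\chi_a-\beta_a)F,\qquad S_0F=\sum_a\zeta_a\,K*F_a,\qquad SF=S_0F+S_1(F-DS_0F).
\]
The field $F_a$ on $\RR^3$ equals $F$ near infinity, and $\int F_a=\int\chi_aF$ when $F$ is integrable. So $S_0$ has the properties (i)--(iv), by the Euclidean case. The error $F-DS_0F$ is supported in a fixed compact set, and therefore $S-S_0:Y_s\to X_2$ is bounded for every $s>0$. Thus $S$ has the same properties, and $DS=I$. \qed

\section{Independent exponents and Lebesgue norms}\label{app:B}

Section 2 of \cite{LN} allows different rates for the metric and for $h$. Suppose that $w_1$ is small in $C^{2,\alpha}_{p_G}\times C^{2,\alpha}_{q_G}$, with $p_G>0$ and $q_G>1$, and let
\[
0<p<1,\qquad1<q<2,\qquad p\le2(q-1),\qquad|q-p-1|\le q_G-1 .
\]

\paragraph{Existence.}
We measure $v$ in $C^{2,\alpha}_p\times C^{2,\alpha}_q$ and assume that $F$ is small in $C^{0,\alpha}_{p+2}\times C^{1,\alpha}_{q+1}$. The operator $S$ is bounded between these spaces because it is diagonal. Put $\bar p=\min(p,p_G)$ and $\bar q=\min(q,q_G)$. By \eqref{eq:schematic}, the terms of $\Ncal(v)-\Ncal(v')$ decay at least at the following rates:
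\[
\begin{array}{l|l|l}
&\text{terms containing }\gamma-\gamma'&\text{terms containing }\eta-\eta'\\\hline
\text{Hamiltonian}&p+2+\min(\bar p,2\bar q-2)>p+2&q+\bar q\ge p+2\\
\text{momentum}&p+1+\bar q\ge q+1&q+1+\bar p>q+1
\end{array}
\]
Each term carries a small factor. So \eqref{eq:fixed} is again a contraction, and the analogue of \eqref{eq:sub} holds. By uniqueness, the solution is that of Theorem~\ref{thm:map} with $\kappa=\min(\bar p,\bar q-1)$.

\paragraph{Lebesgue norms.}
Let $\|u\|_{L^2_\theta}^2=\int|u|^2r^{2\theta-3}$. We may add $\|\gamma\|_{L^2_p}+\|\nabla\gamma\|_{L^2_{p+1}}+\|\eta\|_{L^2_q}$ to the norm of $v$, and $\|f\|_{L^2_{p+2}}+\|V\|_{L^2_{q+1}}$ to the norm of $F$. Indeed, the terms with a strict inequality in the table lie in the required $L^2$ spaces. The others are bounded pointwise by a small multiple of $r^{-\bar q}|\eta-\eta'|$ or of $r^{-\bar q}\big(|\nabla(\gamma-\gamma')|+r^{-1}|\gamma-\gamma'|\big)$.

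To see that $S$ remains bounded, recall that $S-S_0$ maps into $X_2$. It is then enough to know that $\|k*f\|_{L^2_{s+d-1}}\lesssim\|f\|_{L^2_{s+2}}$ for $0<s<1$ and $d\in\{1,2\}$. This is Schur's test with the test function $r^{-3/2}$. Its two conditions are the cases $b=s+2$ and $b=4-s-d$ of the elementary bound
\[
\int_{\RR^3}|x-y|^{-d}\,r(y)^{-b}\,dy\lesssim r(x)^{3-d-b},\qquad3-d<b<3 .
\]

\paragraph{Asymptotics.}
Suppose that $F\in Y_1$ and that $f$, but not necessarily $V$, is integrable. Then $v\in X_s$ for all $s<1$, and $\Ncal(v)\in Y_s$ for some $s>1$. The first component of \eqref{eq:fixed} gives $\gamma\in C^{2,\alpha}_1$ and $\widetilde\gamma=o(r^{-1})$. The terms of the Hamiltonian part of $\Ncal(v)$ that involve only the metric now decay at the rate $3+\min(p_G,1)$. The others decay at any rate below $2+\min(q_G,2)$. By (iii),
\[
\widetilde\gamma\in C^{2,\alpha}_{p_*}\quad\text{if}\quad f\in C^{0,\alpha}_{p_*+2},\quad1<p_*\le p_G+1,\quad p_*<\min(2,q_G).
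\]
If $V$ is also integrable, then $v\in X_1$ and $\Ncal(v)\in Y_{1+t}$ with $t=\min(p_G,q_G-1,1)$. Hence
\[
\widetilde\eta\in C^{2,\alpha}_{q_*}\quad\text{if}\quad V\in C^{1,\alpha}_{q_*+1},\quad2<q_*\le\min(p_G+2,q_G+1),\quad q_*<3 .
\]
These ranges contain the super-harmonic exponents of \cite[Theorems 2.11 and 2.12]{LN}.

\begin{thebibliography}{99}\small

\bibitem{ACR} S. Aretakis, S. Czimek, and I. Rodnianski, The characteristic gluing problem for the Einstein equations and applications, arXiv:2107.02441.

\bibitem{BGIMW} L. Bieri, D. Garfinkle, J. Isenberg, D. Maxwell, and J. Wheeler, Asymptotically Euclidean solutions of the constraint equations with prescribed asymptotics, arXiv:2512.21274.

\bibitem{CaS} A. Carlotto and R. Schoen, Localizing solutions of the Einstein constraint equations, Invent. Math. 205 (2016), 559--615.

\bibitem{Corvino} J. Corvino, Scalar curvature deformation and a gluing construction for the Einstein constraint equations, Comm. Math. Phys. 214 (2000), 137--189.

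\bibitem{CoS} J. Corvino and R. Schoen, On the asymptotics for the vacuum Einstein constraint equations, J. Differential Geom. 73 (2006), 185--217.

\bibitem{FST} A.J. Fang, J. Szeftel, and A. Touati, Initial data for Minkowski stability with arbitrary decay, arXiv:2401.14353.

\bibitem{FM} A.E. Fischer and J.E. Marsden, Deformations of the scalar curvature, Duke Math. J. 42 (1975), 519--547.

\bibitem{HSW} L.-H. Huang, R. Schoen, and M.-T. Wang, Specifying angular momentum and center of mass for vacuum initial data sets, Comm. Math. Phys. 306 (2011), 785--803.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh, and Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

\bibitem{LL1} B. Le Floch and P.G. LeFloch, Optimal localization for the Einstein constraints, arXiv:2312.17706.

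\bibitem{LL2} B. Le Floch and P.G. LeFloch, Harmonic, radial, and shell stability of the weighted Einstein constraints on the sphere at infinity, arXiv:2607.28599.

\bibitem{LL3} B. Le Floch and P.G. LeFloch, The seeds and silhouettes of optimal gravitational shielding, arXiv:2610.39262.

\bibitem{LN} P.G. LeFloch and T.-C. Nguyen, The seed-to-solution method for the Einstein constraints and the asymptotic localization problem, J. Funct. Anal. 285 (2023), arXiv:1903.00243.

\bibitem{MOT} Y. Mao, S.-J. Oh, and Z. Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, arXiv:2308.13031.

\bibitem{MT} Y. Mao and Z. Tao, Localized initial data for Einstein equations, arXiv:2210.09437.

\bibitem{SW} D. Shen and J. Wan, Vacuum initial data with minimal decay and borderline decay, arXiv:2602.01557.

\bibitem{Stein} E.M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

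\end{thebibliography}

\end{document}
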